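\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem*{theononumber}{Theorem}

\newcommand{\R}{\mathbf{R}}

\begin{document}
\title{Two spirals and the distortion of $(2,q)$-torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}
\begin{abstract}
We give a short proof of Studer's bound $7q/\log q$ for the distortion of the $(2,q)$-torus knot, valid for every odd $q\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}
Gromov's distortion~\cite{GLP} compares the intrinsic and the euclidean distance on a rectifiable simple closed curve $\gamma\subset\R^3$. Writing $d_\gamma(v,w)$ for the length of a shortest path from $v$ to $w$ inside $\gamma$, one sets
\begin{align*}
\delta(\gamma)=\sup_{v\neq w\in\gamma}\frac{d_\gamma(v,w)}{|v-w|}.
\end{align*}
Taking the infimum over the rectifiable representatives of a knot $K$ gives the invariant $\delta(K)$. Answering a question from~\cite{Gr}, Pardon~\cite{Pa} proved that this invariant is unbounded: the $(p,q)$-torus knot satisfies $\delta(T_{p,q})\geq\min(p,q)/160$. Gromov and Guth~\cite{GG} found further knots of large distortion. These results do not decide whether $\delta(T_{2,q})$ tends to infinity, a problem which Vasudevan~\cite{Va} lists as open. The best upper bound that we know of is due to Studer.

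\begin{theononumber}[\cite{St}]
For odd $q\geq 50$ one has $\delta(T_{2,q})\leq 7q/\log q$.
\end{theononumber}

Studer closes up a logarithmic spiral by a polygonal arc. He then estimates $d_\gamma(v,w)/|v-w|$ in four cases, depending on the pieces that contain $v$ and $w$, and one of these cases requires solving a maximization problem. In this note the polygonal arc is replaced by a second spiral. The resulting knot has a parametrization by a circle which \emph{does not decrease any distance}, as one sees from the triangle inequality. Its distortion is therefore at most the maximal speed of the parametrization, and no quotient of distances has to be studied. The argument also covers the small values of $q$.

\begin{thm}
\label{T1}
For every odd $q\geq 3$ one has $\delta(T_{2,q})\leq 7q/\log q$. Hence $\delta(T_{2,q})/q\to 0$, and no linear lower bound holds.
\end{thm}

\section{Acknowledgments}
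Several ingredients are taken from~\cite{St}: the logarithmic spiral with $q$ half-turns between the radii $1$ and $\sqrt q$, the idea of closing it up in a perpendicular plane, and the comparison of two points of a spiral through their distances from its center. What is added here is the second spiral and inequality~\eqref{expand} for the whole knot.

\section{Proof}
On a spiral parametrized by its radius, two points are at least as far apart as their parameters. We join two such spirals so that this remains true for two points on different spirals.

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $R=\sqrt q$, $m=R/2$, $c=(m,0,0)$ and $\theta(t)=\pi q\log t/\log R$. Define
\begin{align*}
\gamma(t)=
\begin{cases}
c+(m+t)\,(\cos 3\pi t,\ 0,\ \sin 3\pi t), & 0\leq t\leq 1,\\[2pt]
-t\,(\cos\theta(t),\ \sin\theta(t),\ 0), & 1\leq t\leq R.
\end{cases}
\end{align*}
Both formulas give $\gamma(1)=(-1,0,0)$, and $\gamma(R)=(R,0,0)=\gamma(0)$ because $q$ is odd. So $\gamma$ is a closed curve. It consists of a spiral $L=\gamma([0,1])$ with three half-turns about $c$ in the $(x,z)$ plane and a spiral $S=\gamma([1,R])$ with $q$ half-turns about the origin in the $(x,y)$ plane, see Figure~\ref{f1}.

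\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (-3,0) arc (180:360:3) -- (1,0) arc (360:180:1) -- cycle;
\draw[->,gray] (-3.4,0) -- (4.3,0) node[right,black] {$x$};
\draw[thick,domain=0:1,samples=200,variable=\t]
  plot ({1.5+(1.5+\t)*cos(540*\t)},{(1.5+\t)*sin(540*\t)});
\foreach \x in {-1,1.13,-1.28,1.44,-1.63,1.84,-2.08,2.35,-2.66,3}
  \fill (\x,0) circle (1.4pt);
\node at (-1.6,-1.3) {$B$};
\node at (0.7,-2.2) {$A$};
\node at (3.4,1.85) {$L$};
\node[above left] at (-1,0) {\small $\gamma(1)$};
\node[above left] at (3,0) {\small $\gamma(0)$};
\end{tikzpicture}
\caption{The $(x,z)$ plane for $q=9$. The spiral $S$ meets it in the dots, and the half-shell $B$ in the shaded region.}
\label{f1}
\end{figure}

We first identify the knot. Consider the half-shell
$$B=\{p=(x,y,z) : 1\leq|p|\leq R,\ z\leq 0\}.$$
The map $p\mapsto\big((x,y)/|p|,\,|p|\big)$ identifies $B$ with the cylinder $D\times[1,R]$ over the closed unit disc, and turns $S$ into a helix with $q$ half-turns on its side. Apart from its endpoints, $L$ has $z\leq0$ only for $\frac13\leq t\leq\frac23$. On this interval
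$$|\gamma(t)|=\sqrt{t^2+2m(m+t)(1+\cos3\pi t)}$$
increases strictly from $\frac13$ to $R+\frac23$. So $L$ crosses $B$ in a single arc $A=\gamma([a,b])$, which meets each level of the cylinder once, at an interior point of the diameter $y=0$. Thus $S$ and $A$ form the two-strand braid with $q$ half-twists. The remaining arcs $\gamma([0,a])$ and $\gamma([b,1])$ meet $B$ only in their endpoints, and each joins the end $|p|=R$ of the cylinder to the end $|p|=1$. They are disjoint and lie in the plane $y=0$, so they close the braid without further crossings. Hence $\gamma$ is $T_{2,q}$ up to a reflection, which does not affect distortion.

The main point is that for $0\leq s\leq t\leq R$
\begin{align}
\label{expand}
|\gamma(s)-\gamma(t)|\ \geq\ \min\big(t-s,\ R-(t-s)\big).
\end{align}
If $s,t\leq 1$ or $s,t\geq 1$, the distances of the two points from the center of their spiral differ by $t-s$, and \eqref{expand} follows. Let $s\leq 1\leq t$. Then $v=\gamma(s)$ lies on the circle in the $(x,z)$ plane whose diameter has the ends $(-s,0,0)$ and $(R+s,0,0)$. As $w=\gamma(t)$ lies in the $(x,y)$ plane,
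$$|v-w|^2=|v-c|^2+|w-c|^2-2(v_x-m)(w_x-m)$$
is an affine function of $v_x$ when $v$ moves on this circle. So one of the two ends is at least as close to $w$ as $v$ is. The ends have norms $s$ and $R+s$, while $|w|=t$. Therefore $|v-w|\geq\min(t-s,\,R+s-t)$, which is~\eqref{expand}.

It remains to bound the speed. Let $N=q/\log q$. The inequality $\log u\leq u/e$ for $u=q$ and $u=\sqrt q$ gives $1\leq N/e$ and $m\leq N/e$. On each spiral the radial component of the velocity is $1$. The angular component is $3\pi(m+t)$ on $L$ and $t\theta'(t)=2\pi N$ on $S$, and both are at most $6\pi N/e$. So
$$|\gamma'|\leq\frac{\sqrt{1+36\pi^2}}{e}\,N<7N,$$
the constant being $6.94\ldots$. The two arcs between $\gamma(s)$ and $\gamma(t)$ take the times $t-s$ and $R-(t-s)$. By~\eqref{expand},
$$d_\gamma\big(\gamma(s),\gamma(t)\big)\leq 7N\min\big(t-s,\ R-(t-s)\big)\leq 7N\,|\gamma(s)-\gamma(t)|,$$
and the theorem is proved.
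\end{proof}

The value $R=\sqrt q$ was used only to bound the speed; everything before that holds for any $R>1$. For large $q$ one may take $R=q/(\log q)^2$. The speed is then $o(q/\log q)$ on $L$ and $(\pi+o(1))\,q/\log q$ on $S$, so that
$$\delta(T_{2,q})\leq(\pi+o(1))\,\frac{q}{\log q}.$$
Studer~\cite{St} remarks, without giving the proof, that a more elaborate embedding achieves the constant $\pi/2$, and asks whether $q/\log q$ is the true order of growth. We do not address that refinement or that question here.

\end{document}
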